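\documentclass{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{rem1}{Remark}[section]
\newtheorem{lem1}{Lemma}[section]
\newtheorem{cor1}{Corollary}[section]
\newtheorem{prop1}{Proposition}[section]
\newtheorem{thm1}{Theorem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\br}[1]{\langle #1\rangle}

\begin{document}
\title{Optimal smoothing for periodic solutions of KdV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We compare a solution of KdV on the circle, with initial datum in $H^s$, to the function obtained by rotating each initial Fourier coefficient with the corresponding KdV frequency. For every $s\ge-1$ the difference gains $\min(1,2s+2)$ derivatives, uniformly in time, except that the square root of a logarithm is lost at $s=-1/2$. For generic data nothing more is gained. When $s\ge0$ is an integer, the gain of one derivative is due to Kappeler, Schaad, and Topalov. The proof rests on an estimate of the same strength for the Birkhoff map.

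\noindent Mathematics Subject Classification: 35Q53, 35B65, 37K10, 37K15
\end{abstract}

\section{Introduction}
The Korteweg-de Vries equation (KdV)
\[
\partial_tu=-\partial_x^3u+6u\partial_xu
\]
on $\mathbb T=\R/\Z$ defines a continuous flow $S^t$ on the real Sobolev space $H^s=H^s(\mathbb T,\R)$ if $s\ge-1$ (\cite{KT}, \cite{KV}), and does not if $s<-1$ (\cite{Mo}). We ask how closely the Fourier coefficients $\hat u_n(t)$ of a solution $u(t)=S^t(q)$ follow a pure rotation. Let $\omega_n=\omega_n(q)$, $n\ge1$, be the KdV frequencies of $q$ (see Theorem \ref{birkhoff}). Put $\omega_{-n}=-\omega_n$, $\omega_0=0$, and
\[
R^t(q):=S^t(q)-\sum_{n\in\Z}e^{i\omega_nt}\hat q_ne^{2\pi inx}.
\]
Kappeler, Schaad, and Topalov \cite[Theorem 1.1]{KST} proved that for $q\in H^N$, $N\in\Z_{\ge0}$, the error $R^t(q)$ is bounded in $H^{N+1}$ for all time. In this paper we find its exact regularity on the whole range of well-posedness. With $\br n=1+|n|$, let
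\[
r(s):=\min(s+1,3s+2),\qquad
W_s(n):=\begin{cases}\br n^{r(s)},&s\ne-1/2,\\ \br n^{1/2}\big(\log(2+|n|)\big)^{-1/2},&s=-1/2,\end{cases}
\]
and denote by $Y^s$ the space of real distributions with norm $\|(W_s(n)\hat f_n)_{n}\|_{\ell^2}$. Thus $Y^s=H^{s+1}$ for $s>-1/2$, and $Y^s=H^{3s+2}$ for $-1\le s<-1/2$.

\begin{thm1}\label{main} For any real $s\ge-1$ the following holds:
\begin{itemize}
\item[(i)] the map $\R\times H^s\to Y^s$, $(t,q)\mapsto R^t(q)$, is continuous;
\item[(ii)] if $\mathcal C\subseteq H^s$ is compact, then $\{R^t(q)\,|\,t\in\R,\ q\in\mathcal C\}$ is relatively compact in $Y^s$;
\item[(iii)] if $\mathcal C\subseteq H^s$ is bounded, then $\{R^t(q)\,|\,t\in\R,\ q\in\mathcal C\}$ is bounded in $Y^s$.
\end{itemize}
\end{thm1}

The second result shows that the weight $W_s$ cannot be increased by any factor tending to infinity.

\begin{thm1}\label{sharp} Let $(g_n)_{n\ge1}$ be positive numbers with $g_n\to\infty$.
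\begin{itemize}
\item[(i)] Let $s\ge-1$, $s\neq-1/2$, and $t\ne0$. For all $q$ in a dense $G_\delta$ subset of $H^s$,
\[
\sum_{n\ge1}g_n^2\,W_s(n)^2\big(|\hat u_n(t)|-|\hat q_n|\big)^2=\infty .
\]
\item[(ii)] Let $s=-1/2$. For all $(t,q)$ in a dense $G_\delta$ subset of $\R\times H^{s}$,
\[
\sum_{n\ge1}g_n^2\,W_s(n)^2\big|\widehat{R^t(q)}_n\big|^2=\infty .
\]
In particular, $R^t(q)\notin H^{1/2}$ for generic $(t,q)$.
\end{itemize}
\end{thm1}

\begin{rem1} One has $\big||\hat u_n(t)|-|\hat q_n|\big|\le|\widehat{R^t(q)}_n|$, and this remains true if the $e^{i\omega_nt}$ are replaced by any other phase factors. So for $s\neq-1/2$ no choice of phases improves Theorem \ref{main}. A full derivative is gained exactly when $s>-1/2$, and there is no smoothing at all in $H^{-1}$.
\end{rem1}

\begin{rem1} Item (iv) of \cite[Theorem 1.1]{KST} rests on an estimate for the time derivative of the amplitudes $e^{-i\omega_nt}\widehat{R^t(q)}_n$. That estimate extends to all real $s>1/2$; see Remark \ref{derivative}.
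\end{rem1}

We record two applications. The first extends \cite[Theorem 1.2]{KST} from $s\ge0$ to $s>-1$ and provides a rate. Let $P_L$ be the projection onto the Fourier modes $|n|\le L$.

\begin{cor1}\label{tails} For $s>-1$ and $M>0$ there is $C>0$ so that, whenever $\|q\|_{H^s}\le M$, $t\in\R$, and $L\ge1$,
\[
\big|\,\|(Id-P_L)S^t(q)\|_{H^s}-\|(Id-P_L)q\|_{H^s}\big|\le CL^s/W_s(L).
\]
\end{cor1}

The second gives the endpoint exponent in the theorem of Erdo\u gan and Tzirakis \cite{ET}.

\begin{cor1}\label{airy} For $s>-1/2$ and $M>0$ there is $C>0$ so that, whenever $\|q\|_{H^s}\le M$ and $t\in\R$,
\[
\big\|S^t(q)-e^{t(-\partial_x^3+6\hat q_0\partial_x)}q\big\|_{H^{\min(s+1,3s+1)}}\le C(1+|t|).
\]
\end{cor1}

As in \cite{KST}, the results on the flow are derived from the Birkhoff map. Let $H^s_0=\{q\in H^s\,|\,\hat q_0=0\}$. For a sequence $z$ put $\|z\|_\alpha=(\sum_{n\ne0}|n|^{2\alpha}|z_n|^2)^{1/2}$, and let $\h^\alpha$ consist of all $z=(z_n)_{n\ne0}$ with $z_{-n}=\bar z_n$ and $\|z\|_\alpha<\infty$. The following theorem is proved in \cite{KaP}, \cite{KMT}, \cite{KT}, \cite{KSeT}; see also \cite[Section 1]{KM}. We use the normalization of \cite{KST}.

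\begin{thm1}\label{birkhoff} There is a map $\Phi:H^{-1}_0\to\h^{-1/2}$ with the following properties:
\begin{itemize}
\item[(BC1)] For any $s\ge-1$, it restricts to a real analytic diffeomorphism of $H^s_0$ onto $\h^{s+1/2}$.
\item[(BC2)] If $q=p+c$ with $p\in H^{-1}_0$, $c\in\R$, and $z=\Phi(p)$, then $\Phi(S^t(q)-c)=(e^{i\omega_n(q)t}z_n)_{n\ne0}$. Here $\omega_n(q)=\omega_n(p)+12\pi nc$, and $\omega_n(p)$ is a real valued function of the actions $I_k=|z_k|^2/2$, $k\ge1$.
\item[(BC3)] Its differential at $0$ is $\Phi_0:q\mapsto(\hat q_n/\sqrt{\pi|n|})_{n\ne0}$.
\end{itemize}
\end{thm1}

Our main estimate concerns the nonlinear parts of $\Phi$ and $\Phi^{-1}$.

\begin{thm1}\label{map} For any real $s\ge-1$, the maps
\[
B:=\Phi^{-1}-\Phi_0^{-1}:\h^{s+1/2}\to Y^s\qquad\text{and}\qquad\Phi_0^{-1}\circ(\Phi-\Phi_0):H^s_0\to Y^s
\]
are continuous, and they are bounded on bounded sets.
\end{thm1}

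\begin{rem1} By Theorem \ref{sharp} and formula \eqref{Rformula}, the space $Y^s$ is optimal here too. For $s\in\Z_{\ge0}$ these maps are shown in \cite{KST} to be analytic. We do not prove analyticity with values in $Y^s$ for other $s$.
\end{rem1}

\noindent{\em Related results:} That a Birkhoff map of KdV is a one-smoothing perturbation of $\Phi_0$ was proved near $q=0$ by Kuksin and Perelman \cite{KP}, and globally, for $s\in\Z_{\ge0}$, in \cite{KST}. Some of the spectral asymptotics used in \cite{KST} were extended to real $s\ge0$ in \cite{KT2}. Higher order expansions near finite gap potentials are given in \cite{KMon}, and related results for the Benjamin-Ono equation in \cite{GKT}. Bounds on $\|S^t(q)\|_{H^s}$, uniform in $t$, for $-1\le s<1$ are due to Killip, Vi\c san, and Zhang \cite{KVZ}.

By normal form methods, Erdo\u gan and Tzirakis \cite{ET} showed for $s>-1/2$ that the difference of the KdV and Airy flows lies in $H^r$ for $r<\min(s+1,3s+1)$. The endpoint, that is Corollary \ref{airy}, was reached for $s\in\Z_{\ge1}$ in \cite{KST} and for $s=0$ in \cite{KM}. Oh \cite{Oh} removed the leading nonlinear phase and gained almost one derivative for $-1/2<s\le0$. In all these results the bounds depend on time. Phases depending on the data were used below $H^{-1/2}$ by McConnell and Oh \cite{MO}, to prove local well-posedness. We know of no earlier smoothing estimate that is uniform in time for some $s<0$, and of no earlier proof of optimality.

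Unlike \cite{KST}, we do not expand spectral data in terms of $q$. We work in the opposite direction, and recover a finite gap potential from its actions and angles by the Abel map, the Dubrovin equations, and a trace formula for its primitive. These tools are classical. The new point is an estimate of the resulting expression which does not depend on the number of open gaps. Its quadratic part is essentially $(\partial_x^{-1}q)^2$, the term known from the normal form transformation of \cite{BIT}, \cite{ET}. It limits the gain to one derivative and causes the logarithm. The exponent $3s+2$ comes from cubic interactions of neighbouring high modes.

Section 2 collects the known results that we need. In Section 3 we estimate the Abelian integrals defining the actions and angles, and in Section 4 we expand the potential. Theorem \ref{map} is proved in Section 5, Theorem \ref{main} and its corollaries in Section 6, and Theorem \ref{sharp} in Section 7. We write $X\lesssim X'$ for $X\le CX'$, and $X\asymp X'$ for $X\lesssim X'\lesssim X$.

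\section{Prerequisites}
For $q\in H^{-1}_0$ let $\lambda_0<\lambda_1\le\lambda_2<\lambda_3\le\dots$ be the periodic eigenvalues of $-d_x^2+q$ on $[0,2]$. For $k\ge1$ put
\[
G_k=[\lambda_{2k-1},\lambda_{2k}],\qquad\gamma_k=\lambda_{2k}-\lambda_{2k-1},\qquad\tau_k=\frac{\lambda_{2k}+\lambda_{2k-1}}2,\qquad a_k=\frac{\gamma_k}{2\pi k}.
\]
The eigenvalues are continuous in $q$, and $\gamma_k=0$ if and only if $I_k=0$. Locally uniformly on $H^{-1}_0$, one has $G_k\subseteq[k^2\pi^2-k,k^2\pi^2+k]$ and $I_k\asymp\gamma_k^2/k$ for all large $k$ (\cite{KMT}; see \cite[Section 2]{KM} and \cite[Proposition 1]{KSeT}). Hence, uniformly on any compact set $\K\subseteq H^{-1}_0$, for $\lambda\in G_k$, $\lambda'\in G_j$, and $j\ne k$,
\begin{equation}\label{sep}
|\lambda-k^2\pi^2|\lesssim k,\qquad\lambda-\lambda_0\asymp k^2,\qquad|\lambda-\lambda'|\asymp|k^2-j^2|,\qquad\|a\|_0\lesssim1 .
\end{equation}
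By \cite{Ko}, the maps $\Phi:H^{-1}_0\to\h^{-1/2}$ and $\Phi^{-1}$ are bounded on bounded sets.

Let $\ell^{r,p}$ be the space of sequences with $(n^rx_n)_{n\ge1}\in\ell^p$, and $\ell^{r,p}_+$ its nonnegative cone. For $q\in H_0^{-1}$ regard $\omega^\star=(\omega_n-(2\pi n)^3)_{n\ge1}$ as a function of the actions. The next statement is part of the theorem on the KdV frequencies in \cite[Section 1]{KM}.

\begin{thm1}\label{freq}
(i) The map $\omega^\star:\ell_+^{-1,1}\to\ell^{-1,2}$ is real analytic.

(ii) The map $\omega^\star:\ell_+^{-1/2,1}\to\ell^{-1/2,1}$ is real analytic, and $d_I\omega^\star+6\,Id$ is a compact operator on $\ell^{-1/2,1}$ for any $I\in\ell_+^{-1/2,1}$.

(iii) For $-1<s\le-1/3$ one has $\omega_n^\star+6I_n=O(n^{-3s-2})$ locally uniformly on $H^s_0$.
\end{thm1}
\noindent By (i), each $\omega_n$ is real analytic on $H^{-1}_0$, and $\omega_n^\star=O(n)$ uniformly on compact sets.

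Now let $q\in H^{-1}_0$ be a finite gap potential, meaning that $J=\{k\,|\,\gamma_k>0\}$ is finite. Such potentials are smooth, and by (BC1) they are dense in each $H^s_0$. All indices labelling gaps run over $J$. Let $\Delta$ be the discriminant, and $\dot\lambda_j\in G_j$ the zero of $\dot\Delta=\partial_\lambda\Delta$. For $j\ne n$ let $\sigma_j^n\in G_j$ be the zero of the entire function $\psi_n$ of \cite[Appendix D]{KaP}, and put $\sigma_n^n=\tau_n$. The function $\psi_n$ is normalized so that the period of $\psi_n\,d\lambda/\sqrt{\Delta^2-4}$ around $G_k$ is $2\pi\delta_{nk}$. For $\lambda\in G_k$ and any points $\xi_j\in G_j$ define
\[
\chi_k(\lambda;\xi)=\frac{\pi k}{\sqrt{\lambda-\lambda_0}}\prod_{j\ne k}\frac{|\xi_j-\lambda|}{\sqrt{(\lambda_{2j}-\lambda)(\lambda_{2j-1}-\lambda)}} .
\]
Parametrize the cycle over $G_k$ by $\Lambda_k(\ph)=\tau_k-\frac{\gamma_k}2\cos\ph$, and let $\beta_{nk}$ and $K_k$ be the odd functions of $\ph$ with derivatives
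\begin{align*}
\beta_{kk}'&=\chi_k(\Lambda_k;\sigma^k)-1,\qquad
\beta_{nk}'=\frac nk\,\frac{\sigma_k^n-\Lambda_k}{\tau_n-\Lambda_k}\,\chi_k(\Lambda_k;\sigma^n)\quad(n\ne k),\\
K_k'&=\frac{\dot\lambda_k-\Lambda_k}{\pi k}\,\chi_k(\Lambda_k;\dot\lambda).
\end{align*}
By the product representations of $\psi_n$, $\dot\Delta$, and $\Delta^2-4$, the forms $(\delta_{nk}+\beta_{nk}')d\ph$ and $K_k'd\ph$ are, up to sign, the restrictions to this cycle of $\psi_n\,d\lambda/\sqrt{\Delta^2-4}$ and $2\dot\Delta\,d\lambda/\sqrt{\Delta^2-4}$. The latter form has zero period. Hence $\beta_{nk}$ and $K_k$ are $2\pi$-periodic.

The Dirichlet eigenvalue of $q(\cdot+x)$ in $G_k$ is $\mu_k(x)=\Lambda_k(\ph_k(x))$, where $\ph_k:\R\to\R$ is smooth and $e^{i\ph_k}$ is $1$-periodic. The Dubrovin equations and the trace formula (\cite{Du}, \cite{MM}, \cite{Tr}) read
\begin{equation}\label{dub}
\partial_x\ph_k=\frac{2\pi k}{\chi_k(\mu_k;\mu)},\qquad q=\lambda_0+2\sum_k(\tau_k-\mu_k).
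\end{equation}
In this notation the Birkhoff coordinates of \cite[Sections 7--9]{KaP} are $z_n=\sqrt{2I_n}\,e^{i\theta_n}$, $n\in J$, with
\begin{equation}\label{aa}
I_n=\frac{\gamma_n}{4\pi}\int_0^{2\pi}K_n'(\ph)\cos\ph\,d\ph,\qquad\theta_n=\ph_n(0)+\sum_k\beta_{nk}(\ph_k(0)).
\end{equation}
(We orient the cycles so that $\ph_k$ increases. Then $\theta_n$ is the negative of the angle used in \cite{KaP}, \cite{KST}.) Introduce the functions of $x$
\[
y_n:=\theta_n+2\pi nx,\qquad\beta_n:=\sum_k\beta_{nk}(\ph_k),\qquad v:=\sum_kK_k(\ph_k).
\]
The following identities are instances of classical addition formulas for Abelian integrals.

\begin{lem1}\label{abel} One has $\ph_n=y_n-\beta_n$ and $q=\partial_xv$.
\end{lem1}
\begin{proof} By \eqref{dub},
\begin{equation}\label{deriv}
\begin{aligned}
\big(\delta_{nk}+\beta_{nk}'(\ph_k)\big)\partial_x\ph_k&=2\pi n\,\frac{\prod_{j\ne n}(\sigma_j^n-\mu_k)}{\prod_{j\ne k}(\mu_j-\mu_k)},\\
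K_k'(\ph_k)\,\partial_x\ph_k&=2\,\frac{\prod_j(\dot\lambda_j-\mu_k)}{\prod_{j\ne k}(\mu_j-\mu_k)}.
\end{aligned}
\end{equation}
Expanding $\prod_j(\xi_j-\lambda)/(\mu_j-\lambda)$ in partial fractions and letting $\lambda\to\infty$ gives, for arbitrary numbers $\xi_j$,
\begin{equation}\label{lagrange}
\sum_k\frac{\prod_j(\xi_j-\mu_k)}{\prod_{j\ne k}(\mu_j-\mu_k)}=\sum_j(\xi_j-\mu_j).
\end{equation}
The derivative of \eqref{lagrange} in $\xi_n$ shows that $\partial_x(\ph_n+\beta_n)=2\pi n$, which proves the first claim. By \eqref{lagrange} and the trace formula, $\partial_xv-q$ is constant. Its mean is zero, since $v$ is periodic.
\end{proof}

Finally, we use the standard product and composition estimates (see \cite[Chapter 2]{BCD}). For $r\ge0$,
\begin{equation}\label{moser}
\|fg\|_{H^r}\lesssim\|f\|_{L^\infty}\|g\|_{H^r}+\|g\|_{L^\infty}\|f\|_{H^r},\qquad\|F(f)\|_{H^r}\lesssim\|F\|_{C^{p}}\|f\|_{H^r}.
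\end{equation}
In the second estimate $f$ takes values in a fixed bounded subset of $\R^d$, $F$ is smooth with $F(0)=0$, and $p$ depends only on $r$. Applied to $f=(e^{i\ph_k},e^{i\ph_j})$, it shows that for any smooth function $F$ on $(\R/2\pi\Z)^2$,
\begin{equation}\label{moser2}
\|F(\ph_k,\ph_j)\|_{H^r}\lesssim\|F\|_{C^p}\big(\|e^{i\ph_k}\|_{H^r}+\|e^{i\ph_j}\|_{H^r}\big).
\end{equation}

\section{Asymptotics of actions and angles}
In this section and the next we fix a compact set $\K\subseteq H^{-1}_0$ and numbers $\alpha\ge0$, $M>0$. We consider finite gap potentials $q\in\K$ with $\|a\|_\alpha\le M$. For $\alpha=0$ such a bound is automatic by \eqref{sep}. Constants may depend on $\K$, $\alpha$, $M$, and on the number of derivatives taken, but not otherwise on $q$ or $J$. A function of $\ph$ is said to be $O(\eta)$ if it and each of its derivatives are bounded by a constant times $\eta$. Put
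\[
\nu:=\min(\alpha,1/2),\qquad\eps_k:=k^{-\nu-1/2}+\sum_j\frac{a_j}{\br{k-j}}\qquad(k\ge1).
\]
Then $a_k\le\eps_k$ and $1/k\le\eps_k\lesssim1$. We will often use that $\gamma_j/|k^2-j^2|\lesssim a_j/\br{k-j}$ for $j\ne k$.

\begin{lem1}\label{chi} Uniformly in $\xi$ and $\lambda\in G_k$, one has $\chi_k\asymp1$ and $|\partial_\lambda^p(\chi_k-1)|\lesssim k^{-p}\eps_k$ for any $p\ge0$. In particular,
\[
\chi_k(\Lambda_k(\ph);\xi)=\chi_k(\tau_k;\xi)+O(a_k\eps_k).
\]
\end{lem1}
\begin{proof} The logarithm of the $j$'th factor of $\chi_k$ equals
\[
\frac12\int_{\lambda_{2j-1}}^{\xi_j}\frac{dt}{t-\lambda}-\frac12\int_{\xi_j}^{\lambda_{2j}}\frac{dt}{t-\lambda}.
\]
By \eqref{sep}, its $p$'th derivative is $O(k^{-p}a_j/\br{k-j})$ for any $p\ge0$. For $p\ge1$ the $p$'th derivative of $\log(\lambda-\lambda_0)$ is $O(k^{-2p})$. Hence $|\partial_\lambda^p\log\chi_k|\lesssim k^{-p}\eps_k$ for $p\ge1$, and $\log\chi_k$ changes by $O(\eps_k)$ when $\lambda$ and $\xi$ vary. Since $\beta_{kk}'$ has mean zero, $\chi_k(\cdot\,;\sigma^k)$ takes the value $1$ on $G_k$. Thus $\log\chi_k=O(\eps_k)$, and the claims follow.
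\end{proof}

Define
\[
b_{nk}:=\frac{\pi na_k}{\tau_n-\tau_k}\quad(n\ne k),\qquad b_{kk}:=0,\qquad h_k:=\frac1\pi\int_0^{2\pi}K_k'(\ph)\cos\ph\,d\ph.
\]
By \eqref{sep}, $|b_{nk}|\lesssim a_k/\br{n-k}$.

\begin{lem1}\label{integrals} One has
\[
\beta_{nk}(\ph)=b_{nk}\sin\ph+O\Big(\frac{a_k\eps_k}{\br{n-k}}\Big),\qquad K_k(\ph)=h_k\sin\ph+O(a_k^2\eps_k),
\]
as well as $|\sigma_k^n-\tau_k|+|\dot\lambda_k-\tau_k|\lesssim\gamma_ka_k$.
\end{lem1}
\begin{proof} Suppose that $f(\ph)\asymp1$, that $f=f_0+O(\eta)$ with a constant $f_0$, and that $(d+\cos\ph)f$ has mean zero for some $d\in\R$. Then $d\int f=-\int(f-f_0)\cos\ph$, so that
\begin{equation}\label{meanzero}
d=O(\eta)\qquad\text{and}\qquad(d+\cos\ph)f=f_0\cos\ph+O(\eta).
\end{equation}
For $n\ne k$, let $d=2(\sigma_k^n-\tau_k)/\gamma_k$. Then
\begin{equation}\label{betaprime}
\beta_{nk}'=b_{nk}(d+\cos\ph)\,\frac{\chi_k(\Lambda_k;\sigma^n)}{1+p_{nk}\cos\ph},\qquad p_{nk}:=\frac{\gamma_k}{2(\tau_n-\tau_k)}=\frac kn\,b_{nk}.
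\end{equation}
By \eqref{sep}, $p_{nk}=O(a_k)$ and $1+p_{nk}\cos\ph\asymp1$. So \eqref{meanzero} applies with $\eta=a_k$ and $f_0=\chi_k(\tau_k;\sigma^n)=1+O(\eps_k)$. This proves the claims on $\beta_{nk}$ and $\sigma_k^n$.

For $n=k$, Lemma \ref{chi} and the vanishing of the mean of $\beta_{kk}'$ give
\begin{equation}\label{diag}
\chi_k(\tau_k;\sigma^k)=1+O(a_k\eps_k),\qquad\beta_{kk}=O(a_k\eps_k).
\end{equation}
Finally, $K_k'=a_k(d+\cos\ph)\chi_k(\Lambda_k;\dot\lambda)$ with $d=2(\dot\lambda_k-\tau_k)/\gamma_k$. Now \eqref{meanzero} with $\eta=a_k\eps_k$ yields the remaining claims, together with
\begin{equation}\label{hk}
h_k=a_k\chi_k(\tau_k;\dot\lambda)+O(a_k^2\eps_k).\qedhere
\end{equation}
\end{proof}

To compare the gap lengths with the Birkhoff coordinates, put $\tilde a_k:=|z_k|/\sqrt{\pi k}$. Then
\begin{equation}\label{linear}
\Phi_0^{-1}(z)=\sum_k2\pi k\,\tilde a_k\cos y_k,\qquad\|\tilde a\|_{s+1}\asymp\|z\|_{s+1/2}.
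\end{equation}

\begin{prop1}\label{actions} One has $a_k\asymp h_k\asymp\tilde a_k$, with constants depending only on $\K$. Moreover,
\[
|h_k-\tilde a_k|\le|h_k-a_k|\lesssim a_k\delta_k,\qquad\text{where}\quad\delta_k:=a_k\eps_k+\sum_j\frac{a_j^2}{\br{k-j}}\lesssim\eps_k .
\]
\end{prop1}
\begin{proof} By \eqref{aa}, $\tilde a_k^2=a_kh_k$, so $\tilde a_k$ lies between $a_k$ and $h_k$. As $K_k'$ has mean zero,
\[
h_k=\frac{a_k}\pi\int_0^{2\pi}(d+\cos\ph)^2\chi_k(\Lambda_k;\dot\lambda)\,d\ph,\qquad d=\frac{2(\dot\lambda_k-\tau_k)}{\gamma_k}\in[-1,1].
\]
Lemma \ref{chi} with $\alpha=0$ gives $h_k\asymp a_k$. By Lemma \ref{integrals},
\[
\log\frac{\chi_k(\tau_k;\dot\lambda)}{\chi_k(\tau_k;\sigma^k)}=\sum_{j\ne k}\int_{\sigma_j^k}^{\dot\lambda_j}\frac{dt}{t-\tau_k}=O\Big(\sum_j\frac{a_j^2}{\br{k-j}}\Big).
\]
Combine this with \eqref{diag} and \eqref{hk}.
\end{proof}

\section{Expansion of the potential}
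We measure functions oscillating at frequency $k$ in the norm
\[
|f|_{k,r}:=\|f\|_{L^\infty}+k^{-r}\|f\|_{H^r}\qquad(r\ge0).
\]
By \eqref{moser}, $|fg|_{k,r}\lesssim|f|_{k,r}|g|_{k,r}$ uniformly in $k$. Clearly $|e^{iy_k}|_{k,r}\lesssim1$.

\begin{lem1}\label{phase} For $0\le r<\alpha+3/2$ one has $|\beta_k|_{k,r}\lesssim\eps_k$ and $|e^{i\ph_k}|_{k,r}\lesssim1$.
\end{lem1}
\begin{proof} For each $r$ the second bound follows from the first, by \eqref{moser} and $\ph_k=y_k-\beta_k$. Lemma \ref{integrals} gives $\|\beta_k\|_{L^\infty}\lesssim\eps_k$. By \eqref{dub},
\begin{equation}\label{betax}
\partial_x\beta_k=2\pi k\big(1-e^{-X_k}\big),\qquad X_k:=\log\chi_k(\mu_k;\mu).
\end{equation}
Lemma \ref{chi} gives $\|X_k\|_{L^\infty}\lesssim\eps_k$, and hence $\|\partial_x\beta_k\|_{L^\infty}\lesssim k\eps_k$. The case $r\le1$ follows by interpolation.

Let $r>1$, and assume that the lemma holds with $r-1$ in place of $r$, for all $k$. Write
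\[
X_k=\log\chi_k(\Lambda_k(\ph_k);\tau)+\sum_{j\ne k}\int_{\tau_j}^{\Lambda_j(\ph_j)}\frac{dt}{t-\Lambda_k(\ph_k)}.
\]
As a function of $\ph_k$, the first term is $O(\eps_k)$. As a function of $(\ph_k,\ph_j)$, the $j$'th integral is $O(a_j/\br{k-j})$ together with all its derivatives, because $\gamma_j+\gamma_k\lesssim|k^2-j^2|$. By \eqref{moser2} and the induction hypothesis,
\[
\|X_k\|_{H^{r-1}}\lesssim k^{r-1}\eps_k+\sum_j\frac{a_j(k+j)^{r-1}}{\br{k-j}}\lesssim k^{r-1}\eps_k+\sum_{j>2k}a_jj^{r-2}.
\]
Since $r<\alpha+3/2$, the Cauchy-Schwarz inequality bounds the last sum by a constant times $k^{r-\alpha-3/2}\le k^{r-1}\eps_k$. Now \eqref{betax} and \eqref{moser} give $\|\partial_x\beta_k\|_{H^{r-1}}\lesssim k^r\eps_k$.
\end{proof}

\begin{lem1}\label{packet} If $|t_k|\le a_k/\br{k-j}$ for all $k$, and $0\le r\le\alpha+1$, then
\[
\Big|\sum_kt_k\cos y_k\Big|_{j,r}\lesssim\eps_j.
\]
\end{lem1}
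\begin{proof} The supremum norm, and the $H^r$ norm of the part with $k\le2j$, are handled by the triangle inequality. By orthogonality, the rest has $H^r$ norm at most a constant times
\[
\Big(\sum_{k>2j}k^{2r-2}a_k^2\Big)^{1/2}\lesssim j^{r-1-\alpha}\le j^r\eps_j.\qedhere
\]
\end{proof}

The quadratic part of the potential is
\begin{equation}\label{Q}
Q(q):=\sum_{k\ne j}\frac{\pi^2(k^2-j^2)}{\tau_k-\tau_j}\,a_ka_j\sin y_k\sin y_j .
\end{equation}
By \eqref{sep}, the quotients in this sum are positive and $\asymp1$.

\begin{prop1}\label{expansion} There are smooth $1$-periodic functions $F_j$ so that
\[
q=\sum_k2\pi k\,h_k\cos y_k+Q(q)+\sum_j\partial_xF_j
\]
and $\|F_j\|_{H^r}\lesssim j^ra_j\eps_j^2$ for $0\le r\le\alpha+1$. If $a$ stays in a compact set for the norm $\|\cdot\|_\alpha$, then for each fixed $j$ the function $F_j$ stays in a compact subset of $H^{\alpha+1}$.
\end{prop1}
\begin{proof} Let $F_j=F_j^{(1)}-F_j^{(2)}$, where
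\begin{align*}
F_j^{(1)}&=K_j(\ph_j)-h_j\sin y_j+a_j\beta_j\cos y_j,\\
F_j^{(2)}&=\sum_ka_k\cos y_k\,\big(\beta_{kj}(\ph_j)-b_{kj}\sin y_j\big).
\end{align*}
Summing over $j$ and using the definition of $\beta_k$ gives
\[
v=\sum_kh_k\sin y_k-\sum_{k\ne j}a_kb_{kj}\cos y_k\sin y_j+\sum_jF_j .
\]
After symmetrization in $k$ and $j$, the middle term, including its sign, is
\[
-\frac\pi2\sum_{k\ne j}\frac{a_ka_j}{\tau_k-\tau_j}\big(k\cos y_k\sin y_j-j\cos y_j\sin y_k\big).
\]
The derivative of the last bracket is $-2\pi(k^2-j^2)\sin y_k\sin y_j$. So the derivative of the middle term is $Q(q)$, and the formula follows from Lemma \ref{abel}.

Next write
\[
F_j^{(1)}=\big(K_j(\ph_j)-h_j\sin\ph_j\big)+h_j\big(\sin(y_j-\beta_j)-\sin y_j+\beta_j\cos y_j\big)+(a_j-h_j)\beta_j\cos y_j .
\]
The second bracket is $\beta_j^2$ times a smooth function of $(e^{iy_j},\beta_j)$. By Lemma \ref{integrals}, Proposition \ref{actions}, and Lemma \ref{phase}, it follows that $|F_j^{(1)}|_{j,r}\lesssim a_j\eps_j^2$ for any $r<\alpha+3/2$.

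By Lemma \ref{integrals}, the odd function $\beta_{kj}(\ph)-b_{kj}\sin\ph$ has a Fourier series $\sum_{m\ge1}c_{kjm}\sin m\ph$ with $|c_{kjm}|\lesssim m^{-p}a_j\eps_j/\br{k-j}$ for any $p$. Hence
\begin{equation}\label{F2}
F_j^{(2)}=(\sin\ph_j-\sin y_j)\sum_ka_kb_{kj}\cos y_k+\sum_{m\ge1}\sin m\ph_j\sum_ka_kc_{kjm}\cos y_k .
\end{equation}
For $r<\alpha+3/2$, Lemma \ref{phase} gives
\[
|\sin\ph_j-\sin y_j|_{j,r}\lesssim\eps_j,\qquad|\sin m\ph_j|_{j,r}\lesssim m^{p_0},
\]
with $p_0$ depending only on $r$. For $r\le\alpha+1$, Lemma \ref{packet} bounds the $|\cdot|_{j,r}$ norms of the two sums over $k$ in \eqref{F2} by constant multiples of $a_j\eps_j$ and $m^{-p}a_j\eps_j^2$ respectively. Taking $p=p_0+2$ yields $|F_j^{(2)}|_{j,r}\lesssim a_j\eps_j^2$.

For the last claim fix $j$. The functions $F_j^{(1)}$, $\sin\ph_j-\sin y_j$, and $m^{-p_0}\sin m\ph_j$ are bounded in $H^{\alpha+5/4}$, so they stay in a compact subset of $H^{\alpha+1}$. The sums over $k$ in \eqref{F2}, the second multiplied by $m^p$, have coefficients $O(a_k/k)$. So they too stay in a compact subset of $H^{\alpha+1}$. This space is an algebra, and the series over $m$ converges in it uniformly with respect to $q$.
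\end{proof}

\section{Proof of Theorem \ref{map}}
For $s=-1$ one has $Y^s=H^{-1}$, and the theorem follows from (BC1) and \cite{Ko}. Let $s>-1$ and $\alpha=s+1$. Note that $r(s)=s+2\nu$.

\begin{lem1}\label{l4} If $\|a\|_\alpha\le M$, then $\|(k^\nu\eps_k)_k\|_{\ell^4}\lesssim1$ and $\delta_k\lesssim k^{-2\nu}$.
\end{lem1}
\begin{proof} Split the sum defining $\eps_k$ at $j=k/2$. By the Cauchy-Schwarz inequality,
\[
k^\nu\sum_{j<k/2}\frac{a_j}{\br{k-j}}\lesssim k^{\nu-1}\Big(\sum_{j<k}j^{-2\nu}\Big)^{1/2}\lesssim\Big(\frac{\log(1+k)}k\Big)^{1/2},
\]
and this sequence is in $\ell^4$, as is $k^{-1/2}$. The part with $j\ge k/2$, multiplied by $k^\nu$, is dominated by the convolution of $(j^\nu a_j)\in\ell^2$ with $(\br j^{-1})\in\ell^{4/3}$. It lies in $\ell^4$ by Young's inequality. In particular $a_k\eps_k\le\eps_k^2\lesssim k^{-2\nu}$. The same splitting gives $\sum_ja_j^2/\br{k-j}\lesssim k^{-1}+k^{-2\alpha}$.
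\end{proof}

\begin{prop1}\label{finitegap} Let $Z\subseteq\h^{s+1/2}$ be a bounded set of finitely supported sequences, and for $z\in Z$ let $q=\Phi^{-1}(z)$. Then $B(z)-Q(q)$ is bounded in $H^{r(s)}$, and $B(z)$ is bounded in $Y^s$. If $Z$ is relatively compact, then so is $B(Z)\subseteq Y^s$.
\end{prop1}
\begin{proof} The set $Z$ is relatively compact in $\h^{-1/2}$, so $q$ stays in a compact set $\K\subseteq H^{-1}_0$. By Proposition \ref{actions}, $a_k\asymp|z_k|/\sqrt k$, and thus $\|a\|_\alpha$ is bounded. By \eqref{linear} and Proposition \ref{expansion},
\[
B(z)-Q(q)=\sum_k2\pi k(h_k-\tilde a_k)\cos y_k+\sum_j\partial_xF_j .
\]
By Lemma \ref{l4} we have $|h_k-\tilde a_k|\lesssim k^{-2\nu}a_k$ and, for any $L\ge0$,
\[
\sum_{j>L}\|\partial_xF_j\|_{H^{r(s)}}\lesssim\sum_{j>L}(j^\alpha a_j)(j^\nu\eps_j)^2\lesssim\Big(\sum_{j>L}j^{2\alpha}a_j^2\Big)^{1/2}.
\]
Hence $B(z)-Q(q)$ is bounded in $H^{r(s)}\subseteq Y^s$. If $Z$ is relatively compact, the tails of both series tend to zero uniformly. The last claim of Proposition \ref{expansion} then shows that $B(z)-Q(q)$ stays in a compact set.

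The Fourier coefficients of $Q(q)$ are dominated by those of $Cf^2$, where $f=\sum_{k\ne0}a_{|k|}e^{2\pi ikx}\in H^\alpha$. It remains to check that multiplication is a bounded bilinear map $H^\alpha\times H^\alpha\to Y^s$; this gives both the boundedness and the compactness for $Q(q)$. For $\alpha>1/2$, $Y^s=H^\alpha$ is an algebra. For $0<\alpha<1/2$, products lie in $H^{2\alpha-1/2}\subseteq H^{3\alpha-1}=Y^s$. For $\alpha=1/2$, use the Cauchy-Schwarz inequality and
\[
\sum_{j\in\Z}\frac1{\br j\br{n-j}}\lesssim\frac{\log(2+|n|)}{\br n}=W_s(n)^{-2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{map}] By (BC1), $B:\h^{s+1/2}\to H^s$ is continuous. Apply Proposition \ref{finitegap} to the truncations of the elements of a bounded or compact set. This shows that $B$ maps bounded sets to bounded subsets of $Y^s$, and compact sets to relatively compact subsets of $Y^s$. In particular $B:\h^{s+1/2}\to Y^s$ is continuous.

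The second map in the theorem is $-B\circ\Phi$. So it remains to prove that $\Phi:H^s_0\to\h^{s+1/2}$ is bounded on balls. By density it suffices to bound $\|a\|_\alpha$ for finite gap potentials $q$ in a ball of $H^s_0$. The closure $\K$ of this ball in $H^{-1}_0$ is compact. Let $r=\min(\alpha,1/4)$, and apply Proposition \ref{expansion} with $0$ in place of $\alpha$. The Fourier coefficients of $Q(q)$ are $O(\|a\|_0^2)$, so $Q(q)$ is bounded in $H^{r-1}$. Hence, for any $L\ge1$,
\[
\|a\|_r\lesssim1+\sum_jj^ra_j\eps_j^2\lesssim L^r+\|a\|_r\Big(\sum_{j>L}\eps_j^4\Big)^{1/2}.
\]
Since $\Phi(\K)$ is compact, $a$ stays in a compact subset of $\ell^2$. By Young's inequality, $(\eps_j)$ stays in a compact subset of $\ell^4$. So for large $L$, independent of $q$, the last term can be absorbed, and $\|a\|_r\lesssim1$.

Suppose now that $\|a\|_{\alpha'}\lesssim1$ for some $\alpha'\in[r,\alpha)$. Then $q-\Phi_0^{-1}(z)=B(z)$ is bounded in $Y^{\alpha'-1}\subseteq H^{\alpha'-1+r}$, and therefore $\|a\|_{\min(\alpha,\alpha'+r)}\lesssim1$. Finitely many such steps give $\|a\|_\alpha\lesssim1$.
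\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}
\begin{proof}[Proof of Theorem \ref{main}] Let $z=\Phi(q-\hat q_0)$. Denote by $E^t$ the operator which multiplies the $n$'th term of a sequence, or the $n$'th Fourier coefficient of a distribution, by $e^{i\omega_n(q)t}$. It commutes with $\Phi_0^{-1}$. By (BC2),
\[
S^t(q)=\hat q_0+\Phi_0^{-1}(E^tz)+B(E^tz),\qquad E^tq=\hat q_0+\Phi_0^{-1}(E^tz)+E^tB(z),
\]
so that
\begin{equation}\label{Rformula}
R^t(q)=B(E^tz)-E^tB(z).
\end{equation}
The operators $E^t$ do not change the moduli of coefficients. So in $\h^{s+1/2}$ and in $Y^s$, the union of all their images of a bounded (compact) set is bounded (relatively compact). By Theorem \ref{map}, the map $q\mapsto z$ is continuous and bounded on bounded sets, and so is $B$. This gives (ii) and (iii). Each Fourier coefficient of $R^t(q)$ is continuous in $(t,q)$, so (i) follows from (ii).
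\end{proof}

\begin{rem1}\label{derivative} For $s>1/2$ the equation gives
\[
\partial_t\big(e^{-i\omega_nt}\widehat{R^t(q)}_n\big)=ie^{-i\omega_nt}\Big(\big((2\pi n)^3-\omega_n\big)\hat u_n+6\pi n\,\widehat{(u^2)}_n\Big).
\]
On bounded sets one has $\omega_n-(2\pi n)^3=O(n)$, and $H^s$ is an algebra. Hence this sequence has properties (i)--(iii) of Theorem \ref{main} with $\h^{s-1}$ in place of $Y^s$.
\end{rem1}

\begin{proof}[Proof of Corollary \ref{tails}] The left hand side is at most $\|(Id-P_L)R^t(q)\|_{H^s}$, and $\br n^s/W_s(n)\lesssim L^s/W_s(L)$ for $|n|>L$. Apply Theorem \ref{main} (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{airy}] Let $s'=(2\min(s,0)-1)/3$, so that $-1<s'\le-1/3$ and $s'<s$. Bounded subsets of $H^s_0$ are relatively compact in $H^{s'}_0$, and on them $I_n\lesssim n^{-2s-1}$ by Theorem \ref{map}. Theorem \ref{freq} (iii), applied with $s'$, gives $|\omega_n^\star(q-\hat q_0)|\lesssim n^{-\min(1,2s+1)}$. The $n$'th Fourier coefficient of the difference in question is bounded by $|\widehat{R^t(q)}_n|+|t|\,|\omega_{|n|}^\star|\,|\hat q_n|$. Apply Theorem \ref{main} (iii).
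\end{proof}

\section{Proof of Theorem \ref{sharp}}
Adding a constant to $q$ leaves both sums in the theorem unchanged, so we work in $H^s_0$. Put
\[
D_n^t(q):=|\hat u_n(t)|-|\hat q_n|,\qquad\underline g_N:=\inf_{n\ge N}g_n,\qquad\eta_N:=\max\big((\log N)^{-1/8},\,\underline g_N^{-1/4}\big).
\]
Then $\eta_N\to0$ and $\underline g_N\eta_N^3\to\infty$.

Fix a finite gap potential $q^0$, and $L\ge1$ so that its gaps with index $k>L$ are closed. We construct finite gap potentials $q=q^N$ by keeping the Birkhoff coordinates of $q^0$ for $k\le L$ and prescribing $\tilde a_k$ and $\theta_k$ for $k>L$. Amplitudes that are not mentioned are zero. In each case
\[
\|\Phi(q^N)-\Phi(q^0)\|_{s+1/2}=O(\eta_N),
\]
so that $q^N\to q^0$ in $H^s_0$. The potentials having the same actions as one of the $q^N$ lie in a fixed compact subset of $H^{-1}_0$. Hence the estimates of Sections 3 and 4 hold for them uniformly. All asymptotics below refer to $N\to\infty$, and constants may depend on $q^0$.

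\begin{lem1}\label{cubic} Let $-1\le s<-1/2$ and $t\ne0$. For large $N$ one can choose $q^N$ with $|D^t_{N+2}(q^N)|\gtrsim\eta_N^3N^{-3s-2}$.
\end{lem1}
\begin{proof} Let $\rho_N=\eta_NN^{-s-1}$. For $\rho\in[\rho_N,2\rho_N]$ take
\[
\tilde a_N=\tilde a_{N+1}=\rho,\qquad\tilde a_{N+2}=\rho^3.
\]
Note that $\rho\to0$ and $N\rho^2\to\infty$. We use Sections 3 and 4 with $\alpha=0$. For $N\le k\le N+2$ we have $\eps_k=O(\rho)$. Hence $\beta_k=O(\rho)$, and both $a_k$ and $h_k$ equal $\tilde a_k(1+O(\rho))$. Let $b=\pi N\rho/(\tau_{N+1}-\tau_N)$. Then $b\asymp\rho$, and $b$ does not depend on the angles. We claim that, uniformly in all the angles,
\begin{equation}\label{cubicterm}
2i\,\hat v_{N+2}=\rho^3e^{i\theta_{N+2}}-\tfrac14\rho b^2e^{i(2\theta_{N+1}-\theta_N)}+o(\rho^3).
\end{equation}

By Lemma \ref{phase}, $\sum_{j\le L}K_j(\ph_j)$ is bounded in $H^r$ for any $r<3/2$. Choosing $r>3(s+1)$ shows that it contributes $o(\rho^3)$ to $\hat v_{N+2}$. Furthermore, $K_{N+2}(\ph_{N+2})=\rho^3\sin y_{N+2}+O(\rho^4)$.

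From now on let $\{k,j\}=\{N,N+1\}$. The function $K_k(\ph)-h_k\sin\ph$ is $O(\rho^3)$ and contains only harmonics $\sin m\ph$ with $m\ge2$. Replacing $\ph_k$ by $y_k$ in it, we see that it contributes $O(\rho^4)$. It remains to expand $h_k\sin\ph_k$.

By Lemma \ref{chi}, up to $O(\rho^3)$ the function $\beta_{kk}$ is a constant of size $O(\rho^2)$ times $\sin\ph$. In formula \eqref{betaprime} for $\beta_{kj}'$ we have $d=O(\rho)$ and $\chi_j(\Lambda_j;\sigma^k)=\chi_j(\tau_j;\sigma^k)+O(\rho^2)$. Therefore
\[
\beta_{kj}'=b_{kj}\,\chi_j(\tau_j;\sigma^k)\big(d+\cos\ph-p_{kj}\cos^2\ph\big)+O(\rho^3).
\]
Both $b_{kj}$ and $p_{kj}$ equal $(k-j)b+O(\rho^2)$, and $\beta_{kj}'$ has mean zero. It follows that
\[
\beta_{kj}(\ph)=b_{kj}'\sin\ph-\tfrac14b^2\sin2\ph+O(\rho^3)
\]
with a constant $b_{kj}'=(k-j)b+O(\rho^2)$. The other terms of $\beta_k$ are $O(1/N+\rho^3)=o(\rho^2)$. Thus $\beta_k=(k-j)b\sin y_j+O(\rho^2)$. Substituting $\ph_j=y_j-\beta_j$ once more gives
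\[
\beta_k=\ell_k+b^2\big(\sin y_k\cos y_j-\tfrac14\sin2y_j\big)+o(\rho^2),
\]
where $\ell_k$ is a linear combination of $\sin y_N$ and $\sin y_{N+1}$. Insert this in
\[
\sin\ph_k=\sin y_k-\beta_k\cos y_k-\tfrac12\beta_k^2\sin y_k+O(\rho^3).
\]
The terms $\sin y_k$ and $\ell_k\cos y_k$ do not contain the frequency $N+2$. Up to $o(\rho^3)$, the remaining part of $\sum_kh_k\sin\ph_k$ is the following sum over the two choices of $(k,j)$:
\begin{align*}
&\rho b^2\sum\Big(-\cos y_k\big(\sin y_k\cos y_j-\tfrac14\sin2y_j\big)-\tfrac12\sin^2y_j\sin y_k\Big)\\
&\qquad=-\tfrac14\rho b^2\sum\big(\sin(2y_j-y_k)+\sin y_k\big).
\end{align*}
Only $\sin(2y_{N+1}-y_N)$ has frequency $N+2$. This proves \eqref{cubicterm}.

Next we choose $\rho$. Let $I^0$ be the actions of $q^0$ and $I^0+X$ those of $q^N$, so that $X_n=\frac\pi2n\tilde a_n^2$ for $n>L$. Let $N\le n\le N+2$. Since $\|X\|_{\ell^{-1,1}}=O(\rho^2)$, Theorem \ref{freq} (i) gives
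\[
\omega_n^\star(I^0+X)=\omega_n^\star(I^0)+(d_{I^0}\omega^\star X)_n+O(N\rho^4).
\]
The image of the unit ball under a compact operator on $\ell^{-1/2,1}$ has uniformly small tails. So Theorem \ref{freq} (ii) gives $(d_{I^0}\omega^\star X)_n=-6X_n+o(N\rho^2)$. Consequently
\[
\Theta(\rho):=2\omega_{N+1}-\omega_N-\omega_{N+2}=\Theta_N-3\pi N\rho^2+o(N\rho^2),
\]
with $\Theta_N$ independent of $\rho$. Since $\Theta$ is continuous and $N\rho_N^2\to\infty$, for large $N$ there is $\rho\in[\rho_N,2\rho_N]$ with $e^{it\Theta(\rho)}=-1$.

Take this $\rho$, and $\theta_N=\theta_{N+1}=\theta_{N+2}=0$ at time $0$. By \eqref{cubicterm}, up to $o(\rho^3)$ the quantity $2|\hat v_{N+2}|$ equals $|\rho^3-\frac14\rho b^2|$ at time $0$ and $\rho^3+\frac14\rho b^2$ at time $t$. Hence $|D^t_{N+2}(q^N)|\gtrsim N\rho^3$.
\end{proof}

\begin{lem1}\label{quadratic} Let $s>-1/2$, $t\in\R$, and $m\ge1$. One can choose $q^N$ with
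\[
D^t_{N+m}(q^N)=\frac{\eta_NN^{-s-1}}{2\pi m}\big(D^t_m(q^0)+o(1)\big).
\]
\end{lem1}
\begin{proof} Take $\tilde a_N=\rho:=\eta_NN^{-s-1}$, with any angle. We use Sections 3 and 4 with $\alpha=s+1$. Then $\rho^2=o(1/N)$ and $\eps_N=O(\rho+1/N)$. The following estimates are uniform in the angles. Put
\[
v^\flat=\sum_{j\le L}K_j(\ph_j),\qquad\beta^\flat=\sum_{j\le L}\beta_{Nj}(\ph_j).
\]
By Lemma \ref{integrals}, $\beta^\flat=O(1/N)$ and $\beta_N-\beta^\flat=o(1/N)$ in $L^\infty$, and
\begin{equation}\label{vflat}
v=v^\flat+h_N\sin y_N-\rho\,\beta^\flat\cos y_N+o(\rho/N).
\end{equation}
By Lemma \ref{phase}, $v^\flat$ is bounded in $H^{\alpha+5/4}$. Hence its Fourier coefficients of index at least $N$ are $o(\rho/N)$.

For $j\le L$ let $A_j(\xi)=\prod_{i\le L}(\xi_i-\mu_j)\big/\prod_{i\le L,\,i\ne j}(\mu_i-\mu_j)$. These quantities are bounded when $\xi_i\in G_i$. By \eqref{deriv} and \eqref{sep},
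\[
\pi N\,\partial_x\beta^\flat=2\sum_{j\le L}A_j(\sigma^N)+O(1/N),\qquad\partial_xv^\flat=2\sum_{j\le L}A_j(\dot\lambda)+O(1/N).
\]
By \eqref{lagrange}, the difference of these two sums does not depend on $x$. As $\beta^\flat$ and $v^\flat$ are periodic, we conclude that $\pi N\beta^\flat=v^\flat+\mathrm{const}+O(1/N)$. Together with \eqref{vflat} this gives
\[
\hat v_{N+m}=-\frac\rho{2\pi N}\big(e^{i\theta_N}\hat v_m+o(1)\big).
\]
Applied to $u(t)=S^t(q^N)$, it yields $|\hat u_{N+m}(t)|=\frac\rho{2\pi m}\big(|\hat u_m(t)|+o(1)\big)$, and the same holds at time $0$. Finally, $S^t(q^N)\to S^t(q^0)$ in $H^{-1}$.
\end{proof}

\begin{lem1}\label{logarithm} Let $s=-1/2$, and let $T\subseteq\R$ be a bounded open interval. For large $N$ one can choose $q^N$ with
\[
\sup_{t\in T}\sum_{2N\le n\le3N}n\,\big|\widehat{R^t(q^N)}_n\big|^2\gtrsim\eta_N^4\log N .
\]
\end{lem1}
\begin{proof} Take $\theta_k=\pi/2$ for $L<k\le3N$, and
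\[
\tilde a_k=\frac{\eta_N}{k\sqrt{\log N}}\quad(L<k<N),\qquad\tilde a_k=\frac{\eta_N}N\quad(N\le k\le3N).
\]
Let $q=q^N$ and $2N\le n\le3N$. For $k>L$ we have $\sin y_k=\cos2\pi kx$. So all terms of \eqref{Q} with $k,j>L$ have nonnegative Fourier coefficients. The other terms contribute $O(\eta_N/N)$ to $\widehat{Q(q)}_n$. Keeping only $L<j<N$ and $k=n-j$, and using $\eta_N\sqrt{\log N}\to\infty$, we get
\begin{equation}\label{Qlarge}
\big|\widehat{Q(q)}_n\big|\gtrsim\eta_N^2\sqrt{\log N}/N .
\end{equation}
By \eqref{Rformula} and Proposition \ref{finitegap},
\[
E^{-t}R^t(q)=E^{-t}Q(S^t(q))-Q(q)+O(1)\qquad\text{in }H^{1/2},
\]
uniformly in $t$ and $N$. The $n$'th Fourier coefficient of $E^{-t}Q(S^t(q))$ is a sum, over nonzero integers $j,k$ with $j+k=n$, of terms $c_{jk}e^{it(\omega_j+\omega_k-\omega_n)}$. Here the $c_{jk}=O(a_{|j|}a_{|k|})$ do not depend on $t$. For large $N$,
\[
|\omega_j+\omega_k-\omega_n|\ge24\pi^3n|jk|-C(|j|+|k|)\ge n^2 .
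\]
So the average of this coefficient over $T$ is $O(N^{-2})$. Average the identity above over $T$, and use \eqref{Qlarge}, Minkowski's inequality, and $\eta_N^4\log N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}] Both sums in the theorem are lower semicontinuous, the first in $q$ and the second in $(t,q)$. By Baire's theorem it suffices to show that they are unbounded on every nonempty open set. Recall that finite gap potentials are dense and that $\underline g_N\eta_N^3\to\infty$. For $s<-1/2$ the claim follows from Lemma \ref{cubic}, and for $s=-1/2$ from Lemma \ref{logarithm}.

For $s>-1/2$ it follows from Lemma \ref{quadratic}, provided that the finite gap potentials $q^0$ with $D_m^t(q^0)\ne0$ for some $m$ are dense. By Lemma \ref{cubic} there is at least one such potential, say $q^1$; fix the corresponding $m$. Let $q$ be any finite gap potential. On the segment joining $\Phi(q)$ to $\Phi(q^1)$ all sequences are finitely supported, and $|\hat u_m(t)|^2-|\hat u_m(0)|^2$ is real analytic by (BC1) and Theorem \ref{freq} (i). This function is nonzero at $\Phi(q^1)$. Hence it is nonzero at points of the segment arbitrarily close to $\Phi(q)$.
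\end{proof}

\end{document}
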